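# Axial algebras of Monster type without a Frobenius form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi, Mainardis and Shpectorov conjectured that every primitive axial algebra of Monster type admits a Frobenius form. We disprove this for every pair of parameters $(\alpha,\beta)$ over every field of characteristic not $2$. For the parameters $(\frac14,\frac1{32})$ of the Griess algebra, in characteristic $0$, we give a simple counterexample with three generators, the least number possible. The same construction disproves the sum decomposition conjecture of Khasraw, McInroy and Shpectorov, and gives infinite-dimensional finitely generated algebras of every Monster type. In contrast, we prove the sum decomposition conjecture for Majorana algebras.

## 1. Introduction

Throughout, $\mathbb F$ is a field of characteristic not $2$, and $\alpha,\beta$ are distinct elements of $\mathbb F\setminus\{0,1\}$. Algebras are commutative but not necessarily associative. We write $A_\lambda(a)=\{v\in A: av=\lambda v\}$.

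An *axis* is a nonzero idempotent $a$ such that $A=\mathbb Fa\oplus A_0(a)\oplus A_\alpha(a)\oplus A_\beta(a)$ and
$$A_0A_\lambda\subseteq A_\lambda\ \ (\lambda=0,\alpha,\beta),\qquad A_\alpha A_\alpha\subseteq \mathbb Fa+A_0,$$
$$A_\alpha A_\beta\subseteq A_\beta,\qquad A_\beta A_\beta\subseteq\mathbb Fa+A_0+A_\alpha .$$
Thus all axes are primitive. An *algebra of Monster type* $(\alpha,\beta)$ is an algebra generated by axes. A bilinear form is *associative* if $(uv,w)=(u,vw)$ for all $u,v,w$. A *Frobenius form* is a nonzero associative form.

### The Frobenius form conjecture

Much of the structure theory of axial algebras assumes a Frobenius form [KMS, MSZ]. Franchi, Mainardis and Shpectorov conjectured that every algebra of Monster type has one. The question is Problem 5.4 in the 2026 list of Gorshkov and Shpectorov [GS], who note that all known examples have such a form. It is still recorded as a conjecture in Rowen's paper of November 2026 [R, §2]. The best previous results are all positive.

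* Hall, Segev and Shpectorov proved that every algebra of Jordan type has a Frobenius form [HSS, Theorem 4.1].
* The 2-generated algebras of Monster type have Frobenius forms; see [MM, §2.1]. In particular, in characteristic $0$ every 2-generated algebra of type $(\frac14,\frac1{32})$ is a Norton–Sakuma algebra [FMS1].

**Theorem 1.**

(a) *For all $\mathbb F,\alpha,\beta$ there is a 19-dimensional algebra of Monster type $(\alpha,\beta)$, generated by four axes, whose only associative bilinear form is zero.*

(b) *In characteristic $0$ there is a 25-dimensional algebra of Monster type $(\frac14,\frac1{32})$, generated by three axes, whose only associative bilinear form is zero.*

*Each of these algebras has a simple quotient of the same Monster type with no Frobenius form.*

By [FMS1], the number of generators in (b) is optimal.

### The sum decomposition conjecture

The *non-annihilating graph* of a generating set of axes joins distinct axes $a,b$ when $ab\ne0$. Khasraw, McInroy and Shpectorov conjectured that its connected components give the finest sum decomposition of an algebra of Monster type. This means that the subalgebras generated by different components annihilate each other [KMS; MS, Conjecture 3.16].

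The conjecture is known for Jordan type (see [MS, §3]). It is also known when all but at most one of these subalgebras are spanned by products $x_1(x_2(\cdots x_k))$ of axes [KMS]. It is listed as open in [GS, §3.2]. So is the question of Mamontov, Shpectorov and Zhelyabin whether the graph of a simple Majorana algebra is connected.

A *Majorana algebra* [I] is a real algebra of Monster type $(\frac14,\frac1{32})$ with a positive definite Frobenius form for which the generating axes have length $1$ and *Norton's inequality* $(u^2,v^2)\ge(uv,uv)$ holds.

**Theorem 2.**

(a) *For all $\mathbb F,\alpha,\beta$ there is a 39-dimensional algebra of Monster type $(\alpha,\beta)$ whose non-annihilating graph has two components, such that the two subalgebras they generate do not annihilate each other.*

(b) *If $\mathbb F=\mathbb R$ and $0<\beta<\alpha<1$, such an algebra can be chosen to be simple and to have a positive definite Frobenius form with generating axes of length $1$.*

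(c) *The sum decomposition conjecture holds for Majorana algebras. In particular, the non-annihilating graph of a simple Majorana algebra is connected.*

### Finite generation

The Highwater algebra is an infinite-dimensional 2-generated algebra of type $(2,\frac12)$ [FMS2]. I know of no earlier infinite-dimensional finitely generated example of type $(\frac14,\frac1{32})$ in characteristic $0$.

**Theorem 3.**

(a) *For all $\mathbb F,\alpha,\beta$, every commutative algebra of at most countable dimension embeds in a 4-generated algebra of Monster type $(\alpha,\beta)$ with finite Miyamoto group. For type $(\frac14,\frac1{32})$ in characteristic $0$, three generators suffice.*

(b) *If $\mathbb F=\mathbb R$ and $0<\beta<\alpha<1$, there is an infinite-dimensional 4-generated algebra of Monster type $(\alpha,\beta)$ with finite Miyamoto group and a positive definite Frobenius form.*

### Method

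Our construction shares some features with Turner's skew axial algebras [T]. He regards an axis of Jordan type $\alpha$ as an axis of Monster type $(\alpha,\beta)$ with trivial Miyamoto involution. The other idempotents of the Jordan type algebra then need not lie in the Miyamoto orbits of the generators. He also obtains new algebras by adjoining a single vector, an identity.

We glue three copies of such an algebra along subalgebras $3C(\beta)$. The idempotents left outside the set of axes form two permutation modules for $S_3$, and there is a pairing from these two modules to the sign representation. We adjoin a vector $n$ spanning that representation, instead of an identity. This vector is generated by the axes, yet it is a $\beta$-eigenvector for all of them. So the fusion law says very little about its other products, and we can choose them to rule out any associative form.

The gluing is modelled on the 9-dimensional Majorana representation of $S_4$ of shape $(2A,3C)$ [IPSS].

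## 2. Preliminaries

An axis $a$ has *Jordan type* $\alpha$ if $A_\beta(a)=0$. For any axis $a$, the *Miyamoto involution* $\tau_a$ is the automorphism that negates $A_\beta(a)$ and fixes the other eigenspaces. It is a polynomial in multiplication by $a$, so it preserves every ideal and every subalgebra containing $a$. The involutions of the generating axes generate the *Miyamoto group*.

**Lemma 4.** *Let $\tau$ be an automorphism of $A$ with $\tau^2=1$ and eigenspaces $A^\pm$. Suppose that $a$ is an axis of Jordan type $\alpha$ of the subalgebra $A^+$, and that $a$ acts on $A^-$ as the scalar $\beta$. Then $a$ is an axis of $A$ and $\tau_a=\tau$.*

*Proof.* The fusion rules not involving $\beta$ hold in $A^+$. The others follow from $A^+A^-\subseteq A^-$ and $A^-A^-\subseteq A^+$. ∎

For $\eta\neq0,1$, the *Matsuo algebra* $M_\eta(S_m)$ has the transpositions of $S_m$ as a basis of idempotents. Distinct commuting transpositions have product $0$. If $p,q,r$ are the three transpositions of a subgroup $S_3$, then $pq=\frac\eta2(p+q-r)$. Every transposition is an axis of Jordan type $\eta$ [HRS]. There is a Frobenius form, the *Matsuo form*, with values $1$, $0$, $\eta/2$ on equal, distinct commuting, and non-commuting transpositions respectively [KMS, §4.2]. We write $3C(\eta)=M_\eta(S_3)$.

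We use three standard facts about an associative form on an algebra generated by idempotents.

**(F1)** The form is symmetric, since $(uv,w)=(u,wv)=(uw,v)=(w,uv)$ and products span the algebra. Its radical is an ideal. Distinct eigenspaces of any element are orthogonal.

**(F2)** An axis $a$ with $(a,a)=0$ lies in the radical. This follows from (F1) and $A_1(a)=\mathbb Fa$.

**(F3)** If $p,q,r$ is the standard basis of a subalgebra $3C(\eta)$, then $(p,p)=(q,q)=(r,r)$. Indeed,
$$q=\tfrac\eta2p+\tfrac12(q+r-\eta p)+\tfrac12(q-r)$$
is a sum of eigenvectors of $p$ with eigenvalues $1,0,\eta$. So $(p,q)=\frac\eta2(p,p)$, and likewise $(p,q)=\frac\eta2(q,q)$.

## 3. Gluing three copies of an algebra

### 3.1 Seeds

A *seed* is an algebra $J$ with a basis $\{a_x:x\in V\}\cup\{c,d\}$, where $V$ is a finite abelian group, satisfying the following conditions. The letter $e$ always stands for either $c$ or $d$.

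* **(S1)** The translations $a_x\mapsto a_{x+t}$ and the inversion $\iota:a_x\mapsto a_{-x}$, all fixing $c$ and $d$, are automorphisms. The element $a_0$ is an axis and $\tau_{a_0}=\iota$.
* **(S2)** $c^2=c$, $d^2=d$ and $cd=0$.
* **(S3)** $a_0e=m_ee+\sum_xg_e(x)a_x$, with $m_e\ne0$ and $\sum_xg_e(x)=0$.
* **(S4)** $a_0J^+$ is spanned by $a_0$, $a_0c$ and $a_0d$, where $J^\pm$ are the eigenspaces of $\iota$.
* **(S5)** For some $s\in V$, the elements $a_0,a_s,c$ form the standard basis of a subalgebra $3C(\alpha)$.

By (S1) we have $g_e(-x)=g_e(x)$. By (S5) we have $m_c=\alpha/2$.

**Seed I** (any $\mathbb F,\alpha,\beta$). Let $J=M_\alpha(S_4)$, and let $V=\{0,s,t,s+t\}$ be the Klein four-group. Put
$$a_0=(12),\quad a_s=(23),\quad a_t=(14),\quad a_{s+t}=(34),\quad c=(13),\quad d=(24).$$
The translations by $s$ and $t$ are the conjugations by $(13)$ and $(24)$. Here $\iota=1=\tau_{a_0}$, because $a_0$ has Jordan type $\alpha$. We have
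$$a_0c=\tfrac\alpha2(c+a_0-a_s),\qquad a_0d=\tfrac\alpha2(d+a_0-a_t),$$
$$a_0a_s=\alpha a_0-a_0c,\qquad a_0a_t=\alpha a_0-a_0d,\qquad a_0a_{s+t}=0 .$$
So (S1)–(S5) hold. The three axes $a_0,a_s,a_t$ generate $J$.

**Seed II** (characteristic $0$ and $(\alpha,\beta)=(\frac14,\frac1{32})$). Let $J$ be the Norton–Sakuma algebra $6A$ [IPSS]. It is defined over $\mathbb Q$ and generated by two axes $a_0,a_1$. Take $V=\mathbb Z/6$, and let $c=a_{\rho^3}$ and $d=u_{\rho^2}$ in the notation of [IPSS]. This algebra satisfies (S1) and (S2), and its remaining products are determined by
$$\begin{aligned}
a_0a_1&=\tfrac1{64}(a_0+a_1-a_{-1}-a_2-a_{-2}-a_3+c)+\tfrac{45}{2048}d,\\
a_0a_2&=\tfrac1{32}(2a_0+2a_2+a_{-2})-\tfrac{135}{2048}d,\\
a_0a_3&=\tfrac18(a_0+a_3-c),\\
a_0c&=\tfrac18(c+a_0-a_3),\\
a_0d&=\tfrac5{32}d+\tfrac19(2a_0-a_2-a_{-2}).
\end{aligned}$$
This gives (S3), and (S5) with $s=3$. Condition (S4) follows from
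$$\begin{aligned}
a_0(a_1+a_{-1})&=-\tfrac1{16}a_0+\tfrac14a_0c+\tfrac9{32}a_0d,\\
a_0(a_2+a_{-2})&=\tfrac5{16}a_0-\tfrac{27}{32}a_0d,\\
a_0a_3&=\tfrac14a_0-a_0c .
\end{aligned}$$

### 3.2 The algebra $B$

Let $J$ be a seed and put $k_e=\beta/m_e$. In particular $k_c=2\beta/\alpha$.

Let $B=J^{(1)}\oplus J^{(2)}\oplus J^{(3)}$ be the vector space sum of three copies of $J$. Write $w^{(i)}$ for the $i$-th copy of $w\in J$, and abbreviate $c^{(i)},d^{(i)},e^{(i)}$ to $c_i,d_i,e_i$. Each copy keeps its own product. For $\{i,j,l\}=\{1,2,3\}$ define
$$\begin{aligned}
a_x^{(i)}a_y^{(j)}&=\tfrac\beta2\big(a_x^{(i)}+a_y^{(j)}-a_{-x-y}^{(l)}\big),\\
a_x^{(i)}e_j&=\tfrac{k_e}2(a_xe)^{(i)}+\tfrac\beta2(e_j-e_l),\\
e_ie_j&=\tfrac{k_e}2(e_i+e_j-e_l),\\
c_id_j&=0 .
\end{aligned}\tag{1}$$

Let $X$ be the set of all $a_x^{(i)}$. Let $\Gamma$ be the finite group generated by

* the permutations of the three copies,
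* the simultaneous inversion of all three copies, and
* the translations of the three copies by $t_1,t_2,t_3\in V$ with $t_1+t_2+t_3=0$.

By (S1) and (1), $\Gamma$ acts on $B$ by automorphisms. It is transitive on $X$. Let $\operatorname{sgn}:\Gamma\to\{\pm1\}$ be the sign of the induced permutation of the three copies.

**Proposition 5.** *Every element of $X$ is an axis of $B$. The Miyamoto involution of $a_0^{(1)}$ is the element $\tau\in\Gamma$ that swaps copies $2$ and $3$ and inverts all three copies.*

*Proof.* By transitivity it suffices to treat $a=a_0^{(1)}$. Identify $J$ with $J^{(1)}$, so that $e=e_1$, and write $J_\lambda=J_\lambda(a)$.

The $(-1)$-eigenspace $B^-$ of $\tau$ is spanned by $J^-$ and the vectors $a_y^{(2)}-a_{-y}^{(3)}$ and $e_2-e_3$. By (S1) and (1), $a$ acts on it as $\beta$. Put
$$p_y=a_y^{(2)}+a_{-y}^{(3)},\qquad u_y=p_y-\beta a,\qquad v_e=e_2+e_3-k_ee_1,$$
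and let $U$ be the span of all $u_y$ together with $v_c$ and $v_d$. From (1),
$$ap_y=\beta a,\qquad v_eJ=0.\tag{2}$$
Hence $B^+=J^+\oplus U$ and $aU=0$. The eigenspaces of $a$ on $B^+$ are therefore $\mathbb Fa$, $J_0\oplus U$ and $J_\alpha$. Since $a$ is an axis of $J$, Lemma 4 reduces the proposition to
$$UJ_0\subseteq J_0+U,\qquad UJ_\alpha\subseteq J_\alpha,\qquad UU\subseteq J_0+U.\tag{3}$$
Below, $\equiv$ denotes congruence modulo $U$. Any linear combination of the $p_y$ with coefficient sum $0$ lies in $U$.

*Step 1: products of $U$ with $J^+$.* By (2) we need only consider $u_y$. For $w\in J^+$ put $D(w)=p_yw-\beta w$, so that
$$u_yw=\beta(w-aw)+D(w).\tag{4}$$
By (S3),
$$P:=(a_ye)^{(2)}+(a_{-y}e)^{(3)}=m_e(e_2+e_3)+\sum_xg_e(x)p_{y+x}\equiv\beta e_1.\tag{5}$$
Using (1) and $k_em_e=\beta$, we obtain
$$D(a_x+a_{-x})=\tfrac\beta2(2p_y-p_{y+x}-p_{y-x}),$$
$$D(e)=\tfrac{k_e}2P-\tfrac\beta2(e_2+e_3)=\tfrac{k_e}2\sum_xg_e(x)p_{y+x}.$$
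Thus $D(J^+)\subseteq U$, and (4) gives $u_yJ_0\subseteq J_0+U$.

Next, $D(a)=0$. Since $g_e$ is even and has sum $0$,
$$D(ae)=\tfrac\beta2\sum_xg_e(x)p_{y+x}+\tfrac\beta4\sum_xg_e(x)(2p_y-p_{y+x}-p_{y-x})=0 .$$
By (S4), $D$ vanishes on $aJ^+$, which contains $J_\alpha$. So (4) gives $u_yw=\beta(1-\alpha)w$ for $w\in J_\alpha$.

*Step 2: products of $v_e$ with $U$.* From (1), $v_cv_d=0$ and $v_e^2=(1+k_e)v_e$. By (1) and (5),
$$p_y(e_2+e_3)=\big(1+\tfrac{k_e}2\big)P+\tfrac\beta2(e_2+e_3-2e_1)\equiv\beta k_ee_1 .$$
By Step 1, $p_ye_1\equiv\beta e_1$. Hence $u_yv_e=p_yv_e\equiv0$.

*Step 3: the products $u_yu_{y'}$.* Define a linear map $E:J\to J$ by $E(a_x)=\beta a$ and $E(e)=k_ee$. Then $E(w)$ is unchanged when $w$ is translated, and
$$w^{(2)}+(\iota w)^{(3)}\equiv E(w)\qquad\text{for all }w\in J.$$
Now put $w=\frac12(a_{y-y'}+a_{y'-y})\in J^+$. Then $E(a_ya_{y'})=E(aw)$. By (1) and (2),
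$$\begin{aligned}
u_yu_{y'}&=p_yp_{y'}-\beta^2a\\
&=(a_ya_{y'})^{(2)}+(a_{-y}a_{-y'})^{(3)}+\tfrac\beta2(p_y+p_{y'})-\beta w-\beta^2a\\
&\equiv E(aw)-\beta w .
\end{aligned}$$
By (S4), $J^+=J_0+\operatorname{span}(a,c,d)$. The linear map $w\mapsto E(aw)-\beta w$ preserves $J_0$. It kills $a$, and it kills $c$ and $d$ because $E(ae)=m_ek_ee=\beta e$. So it maps $J^+$ into $J_0$, and $u_yu_{y'}\in J_0+U$.

This proves (3). ∎

Two axes of $X$ in different copies belong to the standard basis of a subalgebra $3C(\beta)$. They are swapped by the Miyamoto involution of the third basis element. Hence $X$ is a single orbit of the Miyamoto group, and its non-annihilating graph is connected.

## 4. Adjoining the sign representation

From now on the indices of the copies are read modulo $3$. Define a symmetric bilinear form $\varepsilon$ on $B$ by
$$\varepsilon(c_i,d_{i+1})=1,\qquad\varepsilon(c_i,d_{i-1})=-1,$$
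with value $0$ on all other unordered pairs of basis vectors. Then
$$\varepsilon(X,B)=0,\qquad\varepsilon(J^{(i)},J^{(i)})=0,\qquad\varepsilon(\gamma b,\gamma\tilde b)=\operatorname{sgn}(\gamma)\,\varepsilon(b,\tilde b)\tag{6}$$
for all $\gamma\in\Gamma$ and $b,\tilde b\in B$.

**Proposition 6.** *Let $A=B\oplus W^+\oplus W^-$, where $\Gamma$ acts trivially on $W^+$ and by $\operatorname{sgn}$ on $W^-$. Let $n\in W^-$. Suppose that $\circ$ is a $\Gamma$-equivariant commutative product on $A$ such that*

1. *$b\circ\tilde b=b\tilde b+\varepsilon(b,\tilde b)n$ for $b,\tilde b\in B$;*
2. *$a\circ w=\beta w$ for $a\in X$ and $w\in W^-$;*
3. *$B\circ W^+=0$ and $W^+\circ W^+\subseteq W^+$.*

*Then every element of $X$ is an axis of $(A,\circ)$, with Miyamoto involution in $\Gamma$. Four elements of $X$ for Seed I, or three for Seed II, generate a subalgebra containing $B$ and $n$.*

*Proof.* Take $a$ and $\tau$ as in Proposition 5. Since $\operatorname{sgn}(\tau)=-1$, the eigenspaces of $\tau$ on $A$ are $A^\pm=B^\pm\oplus W^\pm$. By (6) and condition 2, $a$ acts on $A^-$ as $\beta$.

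For $b,\tilde b\in B^+$, (6) gives $\varepsilon(b,\tilde b)=-\varepsilon(b,\tilde b)$, so $\varepsilon(b,\tilde b)=0$. Thus $A^+$ is the direct sum of the original algebra $B^+$ and the algebra $W^+$. Therefore $a$ is an axis of Jordan type $\alpha$ in $A^+$. Lemma 4 and the transitivity of $\Gamma$ on $X$ prove the first assertion.

By (6), each $J^{(i)}$ is still a subalgebra with its original product. Consider the subalgebra generated by $a_0^{(2)}$ and the generators of $J^{(1)}$ listed in §3.1. It contains $J^{(1)}$, and it is invariant under the Miyamoto involutions of $a_0^{(2)}$ and $a_0^{(1)}$. So it contains $J^{(3)}$ and then $J^{(2)}$. Finally, it contains $c_1\circ d_2=n$. ∎

### Proof of Theorem 1

Use Seed I for (a) and Seed II for (b). Let $A=B\oplus\mathbb Fn$, which has dimension $19$ or $25$. For $b,\tilde b\in B$ and $a\in X$ define
$$b\circ\tilde b=b\tilde b+\varepsilon(b,\tilde b)n,\qquad a\circ n=\beta n,\qquad n\circ n=0,$$
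$$c_i\circ n=0,\qquad d_i\circ n=c_{i+1}-c_{i-1}.$$
An odd permutation of the copies negates $n$ and reverses their cyclic order, so this product is $\Gamma$-equivariant. Apply Proposition 6 with $W^+=0$ and $W^-=\mathbb Fn$. It shows that $A$ is an algebra of Monster type with the stated number of generators.

Let $(\cdot,\cdot)$ be an associative form on $A$. By (F3), applied to the subalgebras $3C(\beta)$, the value $\ell=(a,a)$ is the same for all $a\in X$. By (F3) and (S5), also $(c_1,c_1)=\ell$.

For the axis $a_0^{(1)}$, the vector $c_2-c_3$ is a $\beta$-eigenvector, while $c_1$ lies in the sum of the other eigenspaces. Hence $(c_1,c_2-c_3)=0$. Moreover,
$$(c_1,c_2+c_3)=(c_1\circ c_1,\,c_2+c_3)=(c_1,\,c_1\circ(c_2+c_3))=k_c\ell=\frac{2\beta}\alpha\ell .$$
Therefore $(c_1,c_2)=\frac\beta\alpha\ell$. Now
$$0=(c_1\circ n,\,d_3)=(c_1,\,n\circ d_3)=(c_1,\,c_1-c_2)=\Big(1-\frac\beta\alpha\Big)\ell .$$
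Since $\alpha\ne\beta$, we get $\ell=0$. By (F2), the radical of the form contains $X$. The radical is an ideal and $X$ generates $A$, so the form is zero.

Finally, let $I$ be a maximal proper ideal of $A$. If $I$ contained an element of $X$, it would contain its whole Miyamoto orbit $X$, and so equal $A$. Thus the images of $X$ in the simple algebra $A/I$ are nonzero. They are axes, because their eigenspaces are the images of the eigenspaces in $A$. A Frobenius form on $A/I$ would pull back to one on $A$, so $A/I$ has none. ∎

## 5. Extensions by graded algebras

Let $\omega:B\to\mathbb F$ be the $\Gamma$-invariant linear map with $\omega(a)=\beta$ for $a\in X$ and $\omega(c_i)=\omega(d_i)=0$.

**Lemma 7.** *Let $\mathbb F=\mathbb R$ and $0<\beta<\alpha<1$, and use Seed I. Then $B$ has a $\Gamma$-invariant positive definite Frobenius form with $(a,a)=1$ for all $a\in X$.*

*Proof.* Here $k_c=k_d=k=2\beta/\alpha$. Put the Matsuo form on each copy of $J$. For $i\ne j$ and each basis vector $w$ of $J$, set
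$$(a_x^{(i)},w^{(j)})=\tfrac\beta2,\qquad(e_i,e_j)=\tfrac k2,\qquad(c_i,d_j)=0 .$$
This defines a symmetric $\Gamma$-invariant form. We check that the trilinear form $(uv,w)$ is symmetric on triples of basis vectors. We keep the notation of Proposition 5 and put $C=\operatorname{span}(c_i,d_i: i=1,2,3)$.

*Triples with at least two entries in $X$.* It suffices to show that multiplication by $a=a_0^{(1)}$ is self-adjoint, that is, that its eigenspaces are orthogonal. We have $B^+\perp B^-$ by $\tau$-invariance. The spaces $\mathbb Ra$, $J_0$, $J_\alpha$ are mutually orthogonal for the Matsuo form. For each basis vector $w$ of $J=J^{(1)}$,
$$(v_e,w)=0,\qquad(u_y,w)=\beta-\beta(a,w).$$
So $U$ is orthogonal to $a$, $a_s-c$ and $a_t-d$, which span $\mathbb Ra+J_\alpha$.

*Triples in $C$.* The spans of the $c_i$ and of the $d_i$ are orthogonal subalgebras that annihilate each other. By $S_3$-symmetry, the only identity to check is $(e_1e_1,e_2)=\frac k2=(e_1,e_1e_2)$, and it holds.

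*Triples $a,v,w$ with $v,w\in C$.* Put $\pi=\frac\alpha2(c_1+d_1)$. Then $a-\pi\perp C$. By (1), $av-\pi v$ lies in the span of $a-a_s$ and $a-a_t$, which is also orthogonal to $C$. Hence
$$(av,w)=(\pi v,w)=(\pi,vw)=(a,vw).$$

So the form is associative. On $C$ its Gram matrix has eigenvalues $1+2\beta/\alpha$ and $1-\beta/\alpha$, both positive. The twelve vectors $\bar a=a-\frac\alpha2(c_i+d_i)$, for $a\in X\cap J^{(i)}$, form a basis of $C^\perp$. For $a,b\in X$,
$$(\bar a,\bar b)=\begin{cases}(a,b)-\alpha^2/2&\text{if $a,b$ lie in the same copy},\\ \beta(1-\alpha)/2&\text{otherwise}.\end{cases}$$
Within one copy, the pairs of axes with $(a,b)=\alpha/2$ form a 4-cycle. So on vectors with coefficient sum $0$ in each copy, this Gram matrix has eigenvalues $1$ and $1-\alpha$. On vectors whose coefficients are constant on each copy, it has eigenvalues $(1-\alpha)(1+2\alpha+4\beta)$ and $(1-\alpha)(1+2\alpha-2\beta)$. All of these are positive. ∎

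Now let $W=W^+\oplus W^-$ be a $\mathbb Z/2$-graded commutative algebra and let $n\in W^-$. Write $w^-$ for the component of $w\in W$ in $W^-$. We define two products on $B\oplus W$. In both,
$$b\circ\tilde b=b\tilde b+\varepsilon(b,\tilde b)n\qquad(b,\tilde b\in B).$$

**The plain extension** is defined for either seed, by
$$b\circ w=\omega(b)w^-,\qquad w\circ\tilde w=w\tilde w.\tag{7}$$

**The metric extension** is defined in the setting of Lemma 7, when $W$ has a positive definite symmetric associative form with $W^+\perp W^-$. Define $z\in B$ and $L\in\operatorname{End}(B)$ by $(z,b)=\omega(b)$ and $(Lb,\tilde b)=\varepsilon(b,\tilde b)$. Put
$$b\circ w=\omega(b)w^-+(n,w)Lb,\qquad w\circ\tilde w=w\tilde w+(w^-,\tilde w^-)z.\tag{8}$$

Both products satisfy the hypotheses of Proposition 6. For (7) this is immediate. For (8), note that $\Gamma$ fixes $z$, that $(n,W^+)=0$, and that (6) gives $LX=0$ and $L\gamma=\operatorname{sgn}(\gamma)\gamma L$.

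In the metric extension, the orthogonal sum of the forms on $B$ and $W$ is a positive definite Frobenius form. Associativity is inherited for triples inside $B$ or inside $W$. For mixed triples,
$$(b\circ\tilde b,w)=\varepsilon(b,\tilde b)(n,w)=(b\circ w,\tilde b),$$
$$(b\circ w,\tilde w)=\omega(b)(w^-,\tilde w^-)=(w\circ\tilde w,b).$$

### Proof of Theorem 3

(a) Let $R$ be a commutative algebra with a finite or countable basis $r_1,r_2,\dots$. Let $W^+=R\oplus\mathbb Fh$. Let $W^-$ have a basis consisting of $n=n_0$ and one vector $n_i$ for each $r_i$. Keep the product of $R$, and set
$$n_0n_0=h,\qquad hn_{i-1}=n_i,\qquad n_0n_i=r_i$$
for each index $i$ of the basis of $R$. All other products of basis vectors are $0$.

Then $W$ is a graded algebra generated by $n$, and it is a subalgebra of the plain extension $B\oplus W$. By Proposition 6, this extension is generated by four axes for Seed I, or three for Seed II. Its Miyamoto group lies in the finite group $\Gamma$, and it contains $R$ as a subalgebra.

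(b) Let $W$ have the orthonormal basis $n=h_0,h_1,h_2,\dots$, with
$$h_ih_i=h_{i+1},\qquad h_ih_{i+1}=h_i,$$
and all other products of basis vectors $0$. The form is associative. The algebra is graded by $W^-=\mathbb Rh_0$ and $W^+=\operatorname{span}(h_i:i\ge1)$.

In the metric extension, $n\circ n=h_1+z$ and $h_i\circ h_i=h_{i+1}$ for $i\ge1$. So the four axes of Proposition 6 generate the whole infinite-dimensional algebra. Again the Miyamoto group lies in $\Gamma$. ∎

### Proof of Theorem 2(a) and (b)

Use Seed I, with plain extensions for (a) and metric extensions for (b). Let $B'$ be a second copy of $B$, with corresponding data $X',\varepsilon',\omega'$ and, in case (b), $L'$ and $z'$. Let $N$ have basis $n,n',n''$, with all three squares equal to $0$ and
$$nn'=n'',\qquad nn''=n',\qquad n'n''=n .$$
In case (b), declare this basis orthonormal; the resulting form is associative.

First grade $N$ with odd part $\operatorname{span}(n',n'')$ and even part $\mathbb Fn$. Form the extension $W=B'\oplus N$ with distinguished vector $n'$. By (7) or (8), $W$ has a grading
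$$W^+=B'\oplus\mathbb Fn',\qquad W^-=\operatorname{span}(n,n'').$$
Using this grading, form the extension $A=B\oplus W$ with distinguished vector $n$. Its dimension is $18+18+3=39$.

To write out the product, let $Q$ and $Q'$ be the coordinate projections of $N$ onto $\operatorname{span}(n,n'')$ and $\operatorname{span}(n',n'')$. Then $B\circ B'=0$, and for $b,\tilde b\in B$ and $w,\tilde w\in N$,
$$\begin{aligned}
b\circ\tilde b&=b\tilde b+\varepsilon(b,\tilde b)n,\\
b\circ w&=\omega(b)Qw+\big[(n,w)Lb\big],\\
w\circ\tilde w&=w\tilde w+\big[(Qw,Q\tilde w)z+(Q'w,Q'\tilde w)z'\big].
\end{aligned}$$
The first two formulas also hold for $B'$ with primed data. The bracketed terms are present only in case (b).

This description is symmetric in $B$ and $B'$. So Proposition 6 shows that both $X$ and $X'$ consist of axes. The subalgebra generated by $X$ contains $B$ and $n$, and the one generated by $X'$ contains $B'$ and $n'$. Since
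$$n\circ n'=n''\ne0,$$
these two subalgebras generate $A$ and do not annihilate each other. But $X\circ X'=0$, so $X$ and $X'$ are the two components of the non-annihilating graph. This proves (a).

For (b) it remains to prove simplicity. Let $I$ be an ideal. Then $I^\perp$ is an ideal, $A=I\oplus I^\perp$, and $I\circ I^\perp=0$. The two components of an axis $a$ in this decomposition lie in $A_1(a)=\mathbb Ra$, so $a$ lies in $I$ or in $I^\perp$.

Adjacent axes lie in the same summand, so each of $X$ and $X'$ lies in a single summand. Since $n\circ n'\neq0$, it is the same summand for both. That summand is then $A$, so $I=0$ or $I=A$. ∎

## 6. Majorana algebras

The algebra of Theorem 2(b) violates Norton's inequality, because
$$(n\circ n,\,n'\circ n')=(z,z')=0<1=(n\circ n',\,n\circ n').$$
For $(\alpha,\beta)=(\frac14,\frac1{32})$ it satisfies all the other Majorana axioms. We now show that Norton's inequality rules out such examples. The semidefinite form in the next proof was used in [N] to derive fusion rules for idempotents.

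**Lemma 8.** *Let $A$ be a real commutative algebra with a positive definite symmetric associative form satisfying Norton's inequality. If $S$ is a subalgebra, then so is $\operatorname{Ann}(S)=\{v\in A:vS=0\}$.*

*Proof.* Let $v\in\operatorname{Ann}(S)$. By Norton's inequality, the symmetric bilinear form
$$H(u,w)=(v^2,uw)-(vu,vw)$$
is positive semidefinite. For $u\in S$ we have $vu=0$ and $vu^2=0$, so $H(u,u)=(v,vu^2)=0$. The Cauchy–Schwarz inequality then gives
$$0=H(u,w)=(v^2u,w)\qquad\text{for all }w\in A .$$
Hence $v^2u=0$. So the subspace $\operatorname{Ann}(S)$ is closed under squaring, and by polarisation it is closed under products. ∎

### Proof of Theorem 2(c)

Let $X_i$ be the components of the non-annihilating graph of a Majorana algebra $A$, and let $S_i$ be the subalgebra generated by $X_i$. Take $i\ne j$ and $a\in X_i$. By the fusion law, $A_0(a)$ is a subalgebra. It contains $X_j$, and hence $S_j$. Thus $X_i\subseteq\operatorname{Ann}(S_j)$, and Lemma 8 gives $S_iS_j=0$.

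Consequently $A=\sum_iS_i$, and each $S_i$ is a nonzero ideal. If $A$ is simple, then every $S_i$ equals $A$. Two distinct components would then give $AA=0$, which is impossible. So the graph is connected. ∎

## 7. Remaining questions

We have not determined whether three generators suffice in Theorem 1 for every $(\alpha,\beta)$, or what the least dimension of a counterexample is. Theorem 3(b) makes no claim about Norton's inequality, so it does not decide whether finitely generated Majorana algebras are finite-dimensional.
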